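\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nop}{\mathscr N}
\newcommand{\Lop}{\mathscr L}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{pr}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.}}

\begin{document}
\title{\bf A short proof of the recovery of bistable pulsating fronts
behind an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a pulsating front of a spatially periodic bistable equation that
meets a compact obstacle. Sheng recently showed that, if the propagation is
complete, the front is recovered as $t\to+\infty$ with its original phase.
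We give a short proof of this theorem under the same hypotheses. It rests on
the comparison principle and the Schauder and Harnack estimates, and needs no
spectral theory, adjoint solution or energy estimate. The main point is that
the square of a suitably defined phase, plus half of its local mean square
increment, is a subsolution of a linear Markov recursion.
\end{abstract}

\section{Introduction and main results}

Let $N\geq2$, let $K\subset\R^N$ be the closure of a bounded open set with
smooth boundary, and let $\Omega=\R^N\setminus K$ be the corresponding
exterior domain, with outward normal $\nu$. We consider
\begin{equation}\label{ext}
\begin{cases}
u_t=\Delta u+f(x,u), & x\in\Omega,\ t\in\R,\\
\nu\cdot\nabla u=0, & x\in\partial\Omega,\ t\in\R.
\end{cases}
\end{equation}
The hypotheses on $f\in C(\R^N\times[0,1])$ are those of \cite{sheng}.
\begin{description}
\item[(f1)] For some $\alpha\in(0,1)$, $f$ is $C^\alpha$ in $x$, uniformly in
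$u$. It is $C^1$ in $u$, and $f_u$ is Lipschitz in $u$, uniformly in $x$.
\item[(f2)] For $i=1,\dots,N$, $f$ has a period $L_i>0$ in $x_i$.
\item[(f3)] $f(\cdot,0)=f(\cdot,1)=0$, and $f_u\leq-\beta_0/2$ on
$\R^N\times([0,2\eta_0]\cup[1-2\eta_0,1])$ for some $\beta_0>0$ and
$\eta_0\in(0,1/4)$.
\end{description}
We extend $f$ to a $C^1$ function of $u\in\R$ that is affine for $u\leq0$ and
for $u\geq1$, and put $L_f=\sup|f_u|$.

Jia, Sheng and Wang \cite{jsw} constructed a solution of \eqref{ext} that
behaves like a pulsating front as $t\to-\infty$. They showed that it returns
to this front as $t\to+\infty$ under two conditions: the propagation is
complete, and the ratio of the solution to the front tends to $1$ far ahead of
the interface, uniformly in time. Shi and Li dispensed with the second
condition for media that vary only in the direction of propagation (see the
account in \cite[Section~1]{sheng}). Sheng \cite{sheng} then did so for all
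periodic media. That proof, the only one we know in this generality, constructs
a positive periodic solution of the adjoint linearized equation by means of an
essential spectrum bound and a generalized Krein--Rutman theorem. This solution
is then used as the weight in a dissipation estimate for the phase of an
auxiliary forced equation. Our purpose is to replace these steps by one
pointwise inequality.

The fronts in question are solutions of the equation without obstacle,
\begin{equation}\label{whole}
v_t=\Delta v+f(x,v),\qquad x\in\R^N.
\end{equation}

\begin{defi}
A moving pulsating front in the direction $e\in\mathbb S^{N-1}$ is a classical
entire solution of \eqref{whole} of the form $U_e(x,x\cdot e-c_et)$, where
$c_e\neq0$, $0<U_e<1$, $U_e(\cdot,s)$ has the periods of $f$, and
$U_e(x,-\infty)=1$, $U_e(x,+\infty)=0$ uniformly in $x$.
\end{defi}

As in \cite{sheng}, we assume the following.
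\begin{description}
\item[(A1)] A moving pulsating front exists in each direction.
\item[(A2)] The integral of $f$ over $\prod_i[0,L_i]\times[0,1]$ is positive.
\end{description}
All the speeds $c_e$ are then positive \cite{guo}. We take
$e=e_1=(1,0,\dots,0)$ and write
\[
c=c_{e_1},\qquad U=U_{e_1},\qquad W(x,t)=U(x,x_1-ct),\qquad
W^r(x,t)=W(x,t+r).
\]

For homogeneous media, the obstacle problem goes back to Berestycki, Hamel and
Matano \cite{bhm}. Recovery is closely tied to the stability of fronts in
$\R^N$ under perturbations that decay at infinity. For planar fronts, such
stability was proved by Matano, Nara and Taniguchi \cite{mnt} in the scalar
case, and by de Rijk and van Winden \cite{rw} for small perturbations of
spectrally stable fronts of systems. For periodic combustion equations, Long,
Zhang and Sheng \cite{lzs} obtained recovery under the ratio condition of
\cite{jsw}.

The solution to be studied is provided by the following result
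\cite[Theorem~1.2]{jsw}.

\begin{theo}\label{existence}
Under {\rm(f1)--(f3)} and {\rm(A1)--(A2)}, problem \eqref{ext} has exactly one
entire solution $u$ with $0<u<1$ and $u_t>0$ in $\overline\Omega\times\R$ and
$\sup_{\overline\Omega}|u(\cdot,t)-W(\cdot,t)|\to0$ as $t\to-\infty$.
\end{theo}

From now on these hypotheses are in force and $u$ denotes this solution. Two
results lead to the main theorem. The first says that, up to any finite time,
the obstacle is hardly felt far away. It corresponds to
\cite[Theorems~1.5 and~1.6]{sheng}, and we prove it directly.

\begin{theo}\label{far}
For every $T\in\R$, $u(x,t)-W(x,t)\to0$ as $|x|\to\infty$, uniformly in
$t\leq T$.
\end{theo}

The second concerns the whole space and carries the main difficulty.

\begin{theo}\label{stab}
There is $\delta\in(0,1)$ with the following property. Let $r,t_0\in\R$, and
let $v\in C(\R^N\times[t_0,\infty))$ solve \eqref{whole} for $t>t_0$. Suppose
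that $W^{r-\delta}\leq v\leq W^{r+\delta}$ and that
$v(\cdot,t_0)-W^r(\cdot,t_0)$ has compact support. Then
$v_t\geq\frac12W^r_t$ for $t\geq t_0+1$, and
\[
\|v(\cdot,t)-W^r(\cdot,t)\|_{L^\infty(\R^N)}\to0\quad\text{as }t\to+\infty.
\]
\end{theo}

The main theorem is \cite[Theorem~1.7]{sheng}.

\begin{theo}\label{main}
Suppose that the propagation is complete, that is,
\begin{equation}\label{com}
u(x,t)\to1\quad\text{as $t\to+\infty$, locally uniformly in $x\in\Omega$.}
\end{equation}
Then $u(x,t)-U(x,x_1-ct)\to0$ as $t\to+\infty$, uniformly in
$x\in\overline\Omega$.
\end{theo}

\begin{rem}\rm
To prove Theorem \ref{stab} (with $r=0$), we define the phase $g_n$ at time $n$
by $v(x,n-g_n(x))=W(x,n)$. Because we shift the solution rather than the front,
one linearization, the one at $W$, serves for all values of the phase. After
division by $W_t$, its time-one maps are Markov operators $S_n$. We show that
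\[
G_n(x)=g_n(x)^2+\tfrac12S_n\bigl[(g_{n-1}-g_n(x))^2\bigr](x)
\quad\text{satisfies}\quad G_{n+1}\leq S_{n+1}G_n.
\]
Decay of $G_n$ then follows because the $S_n$ commute with a transverse
translation.
\end{rem}

\begin{rem}\rm
Several ingredients are borrowed. The barriers of Lemma \ref{barrier} are of
the type introduced by Fife and McLeod \cite{fm}. The plan of trapping $u$
between shifts of $W$, and then comparing it with whole space solutions whose
initial phase is localized, is that of \cite{sheng}; the trapping already
appears in \cite{jsw}. Division by $W_t$ is Doob's $h$-transform. Lemma
\ref{linear} uses the extraction of a Bernoulli part from a random walk, due to
Mineka \cite{mineka} and McDonald \cite{mcd}. Modulating the solution instead
of the wave is customary in diffusive stability theory, see \cite{rw} and its
references. Random walks were used to study monotone, shift-equivariant
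recursions by Chatterjee \cite{chat}. To our knowledge, the new points are the
inequality for $G_n$ and the removal of the shift in steps of fixed size in
Section~4, which makes a small-amplitude result sufficient.
\end{rem}

Theorems \ref{far}, \ref{stab} and \ref{main} are proved in Sections 2, 3
and 4, respectively.

\section{Far field behavior}

In this section we set up the basic estimates and one family of barriers, and
deduce Theorem \ref{far}. The letter $C$ stands for positive constants that
depend only on $N$, $f$ and $W$. We fix $R>0$ with $K\subset B_R$ and set
\[
\Nop[w]=w_t-\Delta w-f(x,w),\qquad \Lop w=w_t-\Delta w-f_u(x,W)w,\qquad p=W_t.
\]
The comparison principle is used only for bounded functions, in $\R^N$ or in a
half-space disjoint from $K$. For this and the other standard parabolic
estimates we refer to \cite{lieb}.

By (f1), $f_u$ differs by $O(h)$ from a difference quotient of $f$ with step
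$h$. The choice $h=\frac12|x-y|^{\alpha/2}$ shows that $f_u$ is $C^{\alpha/2}$
in $x$. Let $w$ be the difference of two $[0,1]$-valued solutions of
\eqref{whole} defined for $t\geq s$. Then $w_t=\Delta w+bw$, where
$|b|\leq L_f$ and, by interior estimates, $b$ has a uniform H\"older bound for
$t\geq s+\frac12$. The comparison principle and the interior Schauder estimate
give
\begin{align}
|w(\cdot,t)|&\leq e^{L_f(t-s)}e^{(t-s)\Delta}|w(\cdot,s)|
&&\text{for }t\geq s,\label{heat}\\
|w_t(x,t)|&\leq C\sup_{B_1(x)\times[t-1/2,\,t]}|w|
&&\text{for }t\geq s+1,\label{schauder}
\end{align}
where $e^{t\Delta}$ is the heat semigroup. The case $w=W-0$ shows that
$M:=\sup|p|$ is finite. The Schauder estimate for $(W^h-W)/h$ shows that $p$ is
a classical solution of $\Lop p=0$.

\begin{lem}\label{harnack}
The function $p$ is positive, and
\begin{equation}\label{har}
p(y,s)\leq Ce^{C(|x-y|+|t-s|)}p(x,t)\quad\text{for all $x,y\in\R^N$ and
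$s,t\in\R$.}
\end{equation}
\end{lem}

\begin{pr}
For $k\in\mathbb N$, the map $(x,t)\mapsto(x-kL_1e_1,t-kL_1/c)$ leaves $W$ and
$p$ invariant. Hence $W(x,t)=\lim_{k\to\infty}u(x-kL_1e_1,t-kL_1/c)$, and so
$p\geq0$. Fix $k$ with $kL_1/c\geq2$. If $|x-y|\leq1$ and $|t-s|\leq1$, then
\[
p(y,s)=p(y-kL_1e_1,s-kL_1/c)\leq Cp(x,t).
\]
This is the parabolic Harnack inequality, which applies because the point in
the middle is at bounded distance from $(x,t)$ and earlier by at least one unit
of time. Iteration gives \eqref{har}. Since $p\not\equiv0$, it follows that
$p>0$.
\end{pr}

Choose $H>c$ such that $U(x,s)<\eta_0$ for $s\geq H-c$ and $U(x,s)>1-\eta_0$
for $s\leq c-H$. By periodicity,
$\kappa:=\frac12\inf\{p(x,t):|x_1-ct|\leq H\}$ is positive. We say that a
solution $v$ of \eqref{whole} \emph{follows $W^r$ from time $T$} if
\[
W^{r-1}\leq v\leq W^{r+1}\quad\text{and}\quad v_t\geq\tfrac12W^r_t
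\qquad\text{in }\R^N\times[T,\infty).
\]
For such a solution and $t\geq T$,
\begin{equation}\label{middle}
\eta_0\leq v(x,t)\leq1-\eta_0\quad\Longrightarrow\quad
|x_1-c(t+r)|\leq H\ \text{ and }\ v_t(x,t)\geq\kappa.
\end{equation}
Put
\[
\omega=\min\Bigl\{1,c^2,\frac{\beta_0}2\Bigr\},\qquad
\rho=\frac{2(L_f+\omega)}{\kappa\omega},\qquad
\eps_0=\min\Bigl\{\frac{\eta_0}2,\frac1\rho\Bigr\}.
\]

\begin{lem}\label{barrier}
Let $v$ follow $W^r$ from time $T$, let $0<\eps\leq\eps_0$, and let
$-\infty\leq\xi\leq c(T+r-1)-H$. Define
\[
a(t)=\rho\eps\bigl(1-e^{-\omega(t-T)}\bigr),\qquad
q(x,t)=\eps e^{-\omega(t-T)}+\eps e^{-\omega(x_1-\xi)/c},
\]
the last term being $0$ if $\xi=-\infty$. Then the functions
$w^\pm(x,t)=v(x,t\pm a(t))\pm q(x,t)$ satisfy $\pm\Nop[w^\pm]\geq0$ for
$x_1>\xi$ and $t>T$.
\end{lem}

\begin{pr}
Both $a$ and $a'$ take values in $[0,1]$, so $t\pm a(t)\geq T$. Moreover
$0<q\leq\eta_0$ and $q_t-\Delta q\geq-\omega q$. With $v$ and $v_t$ evaluated
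at $(x,t\pm a(t))$, we therefore have
\[
\pm\Nop[w^\pm]\geq a'v_t-\omega q-q\int_0^1f_u(x,v\pm\theta q)\,d\theta.
\]
If $v\notin[\eta_0,1-\eta_0]$, the integrand is at most $-\omega$ and the right
side is nonnegative. Otherwise \eqref{middle} gives $v_t\geq\kappa$ and
$x_1\geq c(t+r-1)-H\geq\xi+c(t-T)$. Then $q\leq2\eps e^{-\omega(t-T)}$, and
$a'v_t\geq(L_f+\omega)q$ by the choice of $\rho$.
\end{pr}

\begin{pr}[Proof of Theorem \ref{far}]
Given $\eps\in(0,\eps_0]$, take $t_0<T$ such that $|u-W|\leq\eps$ for
$t\leq t_0$. Let $w^\pm$ be the functions of Lemma \ref{barrier} for $v=W$,
$\xi=-\infty$ and initial time $t_0$. They satisfy
$|w^\pm-W|\leq(M\rho+1)\eps$. For a unit vector $e$, let
\[
\zeta(x,t)=\exp\bigl((L_f+1)(t-t_0)+R-x\cdot e\bigr).
\]
Since $\zeta_t-\Delta\zeta=L_f\zeta$, we have
$\Nop[w^--\zeta]\leq0\leq\Nop[w^++\zeta]$. The inequalities
$w^--\zeta\leq u\leq w^++\zeta$ hold at $t=t_0$, and also on
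$\{x\cdot e=R\}$, where $\zeta\geq1$. By comparison they hold for
$x\cdot e\geq R$ and $t\geq t_0$. Taking $e=x/|x|$, we obtain
\[
|u(x,t)-W(x,t)|\leq(M\rho+1)\eps+\exp\bigl((L_f+1)(T-t_0)+R-|x|\bigr)
\]
for $|x|\geq R$ and $t\leq T$. Let $|x|\to\infty$ and then $\eps\to0$.
\end{pr}

\section{Large time behavior in the whole space}

In this section we prove Theorem \ref{stab}. We first show decay for the
linearized equation, then estimate the linearization error over one unit of
time, and finally combine the two.

By a \emph{Markov operator} we mean an order-preserving linear operator $S$ on
the bounded continuous functions on $\R^N$ such that $S1=1$. It satisfies
$\|S\phi\|_\infty\leq\|\phi\|_\infty$ and the Cauchy--Schwarz inequality
$(S\phi)^2\leq S(\phi^2)$. For $t\geq s$, define
\[
S_{t,s}\phi=\frac{\psi(\cdot,t)}{p(\cdot,t)},\quad\text{where $\psi$ is the
bounded solution of }\ \Lop\psi=0,\ \ \psi(\cdot,s)=p(\cdot,s)\phi.
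\]
This is a Markov operator because $\Lop p=0$. For $\phi\geq0$ and
$0\leq t-s\leq1$, comparison gives
\begin{equation}\label{twoside}
e^{-L_f}e^{(t-s)\Delta}\bigl(p(\cdot,s)\phi\bigr)\leq p(\cdot,t)S_{t,s}\phi
\leq e^{L_f}e^{(t-s)\Delta}\bigl(p(\cdot,s)\phi\bigr).
\end{equation}
Write $S_t=S_{t,t-1}$. By \eqref{twoside} and \eqref{har}, for $\phi\geq0$,
\begin{equation}\label{gauss}
\frac1C\int_{\R^N}e^{-|x-y|^2/3}\phi(y)\,dy\leq S_t\phi(x)\leq
C\int_{\R^N}e^{-|x-y|^2/5}\phi(y)\,dy.
\end{equation}
In particular, $S_t$ preserves the space $C_0(\R^N)$ of continuous functions
that vanish at infinity.

\begin{lem}\label{linear}
If $\phi\in C_0(\R^N)$ and $s\in\R$, then
$\|S_{s+n}\cdots S_{s+1}\phi\|_\infty\to0$ as $n\to\infty$.
\end{lem}

\begin{pr}
By density we may assume that $\phi$ has compact support. Let $\mathcal A$ be
the operator of averaging over unit balls and, using $N\geq2$, let
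$\mathcal B\psi(x)=\frac12\bigl(\psi(x)+\psi(x+L_2e_2)\bigr)$. By the lower
bound in \eqref{gauss}, there is $\theta\in(0,1)$, independent of $t$, such that
$S_t-\theta\mathcal A\mathcal B$ preserves order. Thus
\[
S_t=\theta\mathcal A\mathcal B+(1-\theta)Q_t
\]
with a Markov operator $Q_t$. As $f$ and $W$ are $L_2$-periodic in $x_2$,
$\mathcal B$ commutes with $S_t$. It also commutes with $\mathcal A$, and hence
with $Q_t$. Expanding the product and moving every factor $\mathcal B$ to the
right, we get
\[
\|S_{s+n}\cdots S_{s+1}\phi\|_\infty\leq
\sum_{j=0}^n\binom nj\theta^j(1-\theta)^{n-j}\|\mathcal B^j\phi\|_\infty.
\]
The weights add up to $1$, and each of them tends to $0$ as $n\to\infty$. It
remains to observe that
\[
\|\mathcal B^j\phi\|_\infty\leq2^{-j}\binom j{\lfloor j/2\rfloor}
\sup_{x}\sum_{i\in\mathbb Z}|\phi(x+iL_2e_2)|\longrightarrow0
\]
as $j\to\infty$.
\end{pr}

\begin{lem}\label{onestep}
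Let $v$ be a $[0,1]$-valued solution of \eqref{whole} on the time interval
$[t-1,t]$, and suppose that $\phi=\frac{v-W}p(\cdot,t-1)$ is bounded. Then, at
time $t$ and at every point of $\R^N$,
\begin{align}
\Bigl|\frac{v-W}p-S_t\phi\Bigr|&\leq CS_t(\phi^2),\label{value}\\
\Bigl|\frac{v_t}p-1\Bigr|^2&\leq CS_t(\phi^2).\label{deriv}
\end{align}
\end{lem}

\begin{pr}
Let $s=t-1$, $w=v-W$ and $\Psi(\cdot,\tau)=p(\cdot,\tau)S_{\tau,s}(\phi^2)$ for
$s\leq\tau\leq t$. By \eqref{heat} and \eqref{twoside},
$|w(\cdot,\tau)|\leq e^{2L_f}p(\cdot,\tau)S_{\tau,s}|\phi|$. The
Cauchy--Schwarz inequality and $p\leq M$ then give $w^2\leq C\Psi$. Since $f_u$
is Lipschitz in $u$ and $\Lop\Psi=0$,
\[
|\Lop w|\leq Cw^2\leq C\Psi=\Lop\bigl(C(\tau-s)\Psi\bigr).
\]
By comparison, $|w-p\,S_{\tau,s}\phi|\leq C(\tau-s)\Psi$. At $\tau=t$ this is
\eqref{value}.

Next, \eqref{schauder}, \eqref{heat} and \eqref{har} yield
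\[
|w_t(x,t)|\leq C\sup_{x'\in B_1(x)}\int e^{-|x'-y|^2/4}p(y,s)|\phi(y)|\,dy
\leq Cp(x,t)\int e^{-|x-y|^2/5}|\phi(y)|\,dy.
\]
As $\frac25=\frac13+\frac1{15}$, the square of the last integral is at most
$\int e^{-|y|^2/15}dy\,\int e^{-|x-y|^2/3}\phi(y)^2dy$. The lower bound in
\eqref{gauss} now gives \eqref{deriv}.
\end{pr}

\begin{pr}[Proof of Theorem \ref{stab}]
The estimates above are uniform in time, so they hold with the same constants
for every time shift of $W$. We may therefore assume $r=t_0=0$, and we reuse
the letter $r$. No constant below depends on $\delta$, $v$ or $n$.

\step1 We define the phase. By \eqref{har}, $|v-W|\leq C\delta p$. Hence
\eqref{deriv} gives $|v_t-p|\leq C\delta p$ for $t\geq1$. We take $\delta$ so
small that
\begin{equation}\label{mono}
p/2\leq v_t\leq2p\qquad\text{for }t\geq1,
\end{equation}
which proves the first assertion. For integers $n\geq2$ and $|r|\leq\delta$,
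set
\[
z_n^r(x)=\frac{v(x,n-r)-W(x,n)}{p(x,n)}.
\]
Then $z_n^{\delta}\leq0\leq z_n^{-\delta}$. By \eqref{mono} and \eqref{har},
$-\partial_rz_n^r=v_t(\cdot,n-r)/p(\cdot,n)$ lies in $[1/C,C]$. Thus
$r\mapsto z^r_n(x)$ has exactly one zero $g_n(x)\in[-\delta,\delta]$, which is
continuous in $x$, and
\begin{equation}\label{equiv}
|g_n-r|/C\leq|z_n^r|\leq C|g_n-r|.
\end{equation}
For $n\geq3$, define
\begin{equation}\label{V}
V_n(x)=S_n\bigl[(g_{n-1}-g_n(x))^2\bigr](x),\quad\text{that is,}\quad
V_n=S_n(g_{n-1}^2)-2g_nS_ng_{n-1}+g_n^2.
\end{equation}

\step2 We claim that there is a constant $C_*$ such that
\begin{equation}\label{key}
|g_{n+1}-S_{n+1}g_n|\leq C_*\,(V_{n+1}+S_{n+1}V_n)\qquad\text{for }n\geq3.
\end{equation}
For each constant $s\in[-\delta,\delta]$, the function $v(x,t-s)$ solves
\eqref{whole}. Applying \eqref{deriv} to it and using \eqref{equiv}, we find
\[
|\partial_sz_n^s+1|^2\leq CS_n\bigl[(z_{n-1}^s)^2\bigr]
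\leq CS_n\bigl[(g_{n-1}-s)^2\bigr]\leq C\bigl(V_n+(g_n-s)^2\bigr).
\]
At each point of $\R^N$, integrate $\partial_sz_n^s+1$ from $s=g_n$, where
$z_n^s$ vanishes, to $s=r$. For every $|r|\leq\delta$ this gives
\begin{equation}\label{taylor}
|z_n^r+r-g_n|\leq C|g_n-r|\bigl(V_n+(g_n-r)^2\bigr)^{1/2}
\leq C\bigl(V_n+(g_n-r)^2\bigr)\quad\text{in }\R^N.
\end{equation}
Now fix $x$ and let $r$ be the number $g_{n+1}(x)$. Applying $S_{n+1}$ to
\eqref{taylor} and evaluating at $x$, we get
\[
\bigl|S_{n+1}z_n^r(x)+g_{n+1}(x)-S_{n+1}g_n(x)\bigr|
\leq C\bigl(S_{n+1}V_n(x)+V_{n+1}(x)\bigr).
\]
On the other hand, $z_{n+1}^r(x)=0$. So \eqref{value}, applied to
$v(\cdot,\cdot-r)$, and \eqref{equiv} show that
\[
|S_{n+1}z_n^r(x)|\leq CS_{n+1}\bigl[(z_n^r)^2\bigr](x)\leq CV_{n+1}(x).
\]
The last two inequalities prove \eqref{key}.

\step3 We fix $\delta$ so that, in addition, $4C_*\delta\leq1$. By \eqref{V},
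\eqref{key} and $|g_{n+1}|\leq\delta$,
\begin{align*}
g_{n+1}^2+V_{n+1}&=S_{n+1}(g_n^2)+2g_{n+1}(g_{n+1}-S_{n+1}g_n)\\
&\leq S_{n+1}(g_n^2)+\tfrac12V_{n+1}+\tfrac12S_{n+1}V_n.
\end{align*}
In other words, $G_n=g_n^2+\frac12V_n$ satisfies $G_{n+1}\leq S_{n+1}G_n$ for
$n\geq3$. Hence
\[
g_n^2\leq G_n\leq S_n\cdots S_4G_3\qquad\text{for }n\geq4.
\]
The function $(v-W)/p$ has compact support at time $0$. By \eqref{value} it
belongs to $C_0(\R^N)$ at times $1$, $2$ and $3$. By \eqref{equiv} with $r=0$
and \eqref{V}, so do $g_2$, $g_3$ and $G_3$. Lemma \ref{linear} now shows that
$\|g_n\|_\infty\to0$. Consequently
$\|v(\cdot,n)-W(\cdot,n)\|_\infty\leq CM\|g_n\|_\infty\to0$, and \eqref{heat}
extends the convergence to non-integer times.
\end{pr}

\section{Recovery of the front under complete propagation}

In this section we assume \eqref{com} and prove Theorem \ref{main}. We first
bound $u$ asymptotically by two shifts of $W$. Theorem \ref{stab} then reduces
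these shifts by $\delta$ at a time.

We begin by noting that, for every $\xi\in\R$,
\begin{equation}\label{behind}
u(\cdot,t)\to1\quad\text{as $t\to+\infty$, uniformly in
$\overline\Omega\cap\{x_1\leq\xi\}$.}
\end{equation}
Indeed, given $\eps>0$, choose $T$ with $W(\cdot,T)\geq1-\eps$ in
$\{x_1\leq\xi\}$. By Theorem \ref{far} and $u_t>0$, we have $u\geq1-2\eps$ for
all $t\geq T$ in this half-space, outside a fixed ball. Inside the ball we use
\eqref{com}. It holds up to $\partial\Omega$ because, by the boundary estimates
for \eqref{ext}, the functions $u(\cdot,t)$ are equicontinuous on bounded
subsets of $\overline\Omega$.

Put $T_0=1+(R+H)/c$ and
$\Sigma_T=\{x_1\geq R,\ t=T\}\cup\{x_1=R,\ t\geq T\}$.

\begin{lem}\label{transfer}
Let $v$ follow $W^r$ from time $T$, where $T+r\geq T_0$. Let
$\sigma\in\{-1,1\}$ and $0<\eps\leq\eps_0$. If $\sigma(u-v)\leq\eps$ on
$\Sigma_T$, then
\[
\limsup_{t\to+\infty}\ \sup_{x\in\overline\Omega}\
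\sigma\bigl(u(x,t)-v(x,t+\sigma\rho\eps)\bigr)\leq0.
\]
\end{lem}

\begin{pr}
Since $T+r\geq T_0$, Lemma \ref{barrier} applies with $\xi=R$. Let $w$ be the
barrier with sign $\sigma$. As $q\geq\eps$ on $\Sigma_T$ and $v$ increases in
time, $\sigma(u-w)\leq0$ on $\Sigma_T$. By comparison, the same holds for
$x_1\geq R$ and $t\geq T$. Because $a\leq\rho\eps\leq1$, we obtain, for every
$R'\geq R$,
\[
\sigma\bigl(u(x,t)-v(x,t+\sigma\rho\eps)\bigr)\leq
\eps e^{-\omega(t-T)}+\eps e^{-\omega(R'-R)/c}
\qquad\text{for }x_1\geq R',\ t\geq T+1.
\]
In $\{x_1\leq R'\}$, both $u$ and $v$ tend to $1$ uniformly, by \eqref{behind}
and $v\geq W^{r-1}$. Let $t\to+\infty$ and then $R'\to+\infty$.
\end{pr}

\begin{pr}[Proof of Theorem \ref{main}]
For $\sigma\in\{-1,1\}$ and $d\geq0$, let $P_\sigma(d)$ be the statement
\[
\limsup_{t\to+\infty}\ \sup_{x\in\overline\Omega}\
\sigma\bigl(u(x,t)-W^{\sigma d}(x,t)\bigr)\leq0.
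\]
It becomes weaker as $d$ increases. We must prove $P_1(0)$ and $P_{-1}(0)$.

\step1 We show that $P_\sigma(d)$ holds for all large $d$.

Let $\sigma=1$. By Theorem \ref{far}, there is a ball outside which
$u-W^r\leq u-W\leq\eps_0$ at time $T_0$ for all $r\geq0$. If $r$ is large, then
$W^r\geq1-\eps_0$ on the rest of $\Sigma_{T_0}$. Hence $u-W^r\leq\eps_0$ on
$\Sigma_{T_0}$, and Lemma \ref{transfer} applies with $v=W^r$.

Let $\sigma=-1$. Choose $\xi\geq R$ with $W(x,T_0)\leq\eps_0$ for
$x_1\geq\xi$. By \eqref{behind}, there is $T$ such that $u\geq1-\eps_0$ for
$x_1\leq\xi$ and $t\geq T$. With $r=T_0-T$ we get $W^r-u\leq\eps_0$ on
$\Sigma_T$, and Lemma \ref{transfer} again applies with $v=W^r$.

\step2 Let $\delta$ be as in Theorem \ref{stab}. We show that
$P_\sigma(d+\delta)$ implies $P_\sigma(d)$ for every $d\geq0$.

Put $r=\sigma d$ and let $0<\eps\leq\eps_0$. By $P_\sigma(d+\delta)$ and
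\eqref{behind}, there is $T\geq T_0-r$ such that
\begin{align}
\sigma(u-W^{r+\sigma\delta})&\leq\eps/2
&&\text{for }x\in\overline\Omega,\ t=T,\label{c1}\\
\min\{u,W^{r-1}\}&\geq1-\eps&&\text{for }x_1=R,\ t\geq T.\label{c2}
\end{align}
By Theorem \ref{far}, there is then $\ell>R$ such that
\begin{equation}\label{c3}
\sigma(u-W^r)\leq\sigma(u-W)\leq\eps\qquad\text{for }|x|\geq\ell,\ t=T.
\end{equation}
Take a continuous, compactly supported $\chi:\R^N\to[0,1]$ that equals $1$ on a
ball $B_{\ell'}$. Let $v$ be the bounded solution of \eqref{whole} with
\[
v(x,T-1)=W\bigl(x,T-1+r+\sigma\delta\chi(x)\bigr).
\]
By comparison, $v$ lies between $W^r$ and $W^{r+\sigma\delta}$. By Theorem
\ref{stab}, $v$ follows $W^r$ from time $T$, and $v-W^r\to0$ uniformly as
$t\to+\infty$. Since $v=W^{r+\sigma\delta}$ in $B_{\ell'}$ at time $T-1$,
estimate \eqref{heat} allows us to fix $\ell'$ so large that
\begin{equation}\label{c4}
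|v-W^{r+\sigma\delta}|\leq\eps/2\qquad\text{for }|x|\leq\ell,\ t=T.
\end{equation}

We check that $\sigma(u-v)\leq\eps$ on $\Sigma_T$. For $t=T$ and
$|x|\leq\ell$, this follows from \eqref{c1} and \eqref{c4}. For $t=T$ and
$|x|\geq\ell$, it follows from \eqref{c3} and $\sigma(v-W^r)\geq0$. For
$x_1=R$, both $u$ and $v$ lie in $[1-\eps,1]$ by \eqref{c2}. Lemma
\ref{transfer}, the convergence $v-W^r\to0$ and the bound $0<W_t\leq M$ now give
\[
\limsup_{t\to+\infty}\ \sup_{x\in\overline\Omega}\
\sigma\bigl(u(x,t)-W^r(x,t)\bigr)\leq M\rho\eps.
\]
As $\eps$ is arbitrary, $P_\sigma(d)$ holds.

\step3 By Step 1, $P_\sigma(m\delta)$ holds for some $m\in\mathbb N$. Applying
Step 2 exactly $m$ times, we reach $P_\sigma(0)$ for both signs. This is the
assertion of the theorem.
\end{pr}

\end{document}
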